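\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Stability of compact travelling waves\\ in viscoelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the compact shear kinks of a solid with cubic elastic and viscous stresses are nonlinearly asymptotically stable up to a shift, whatever their amplitude and Mach number. We also prove that the sharp front survives the perturbation and approaches the front of the shifted kink.
\end{abstract}

\section{Introduction}

A \emph{compact kink} is a travelling wave that joins two constant states across a layer of finite thickness. The material ahead of it stays exactly at rest until the front arrives. Such a wave is built by gluing solutions of an ordinary differential equation at points where uniqueness fails. That construction does not tell us whether the wave, or its sharp front, survives a disturbance.

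Destrade, Jordan and Saccomandi \cite{DJS} found compact kinks in a solid whose viscous stress is cubic in the strain rate, and computed an exact profile. They did not study its stability. Earlier work on neighbouring problems falls into three groups.
\emph{(i)} Viscoelastic shock profiles with a viscous stress linear in the strain rate are treated in \cite{KM,BLZ}, and more recently in \cite{MY1,HWZ}.
\emph{(ii)} The relative entropy method \cite{Daf,DiP}, combined with a shift and a weight \cite{Leger,KV,KVW}, gives the stability of weak extremal shocks for general systems with positive definite viscosity \cite{KMV}. For Newtonian barotropic gases, Mei and Yuan \cite{MY2} allow both the shock and the perturbation to be large, by working with an effective velocity.
\emph{(iii)} For scalar equations, nonlinear viscosities are considered in \cite{MN,Yos}, and convergence to sharp fronts is obtained by comparison arguments in \cite{XJMY}.

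None of these results applies to the kinks of \cite{DJS}. The linearized viscosity vanishes identically outside the layer, the usual effective velocity is not available, and the problem is a system. In addition, the kink that runs into undeformed material ends at the inflection point of the elastic stress.

Here we prove that the compact kink of \cite{DJS} is asymptotically stable at every amplitude, and that the same holds in a pre-sheared solid. We then show that the free boundary of the perturbed motion locks on to the front of the kink. We use the framework of \cite{KV,KVW}, with two additions. Strain and velocity receive \emph{different} weights, obtained by cutting off weights that are infinite at the front; this is how we reach arbitrary Mach numbers. A truncation argument then handles the strain rates for which the viscous stress cannot be linearized.

\section{Governing equations}

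For shearing motions with no Newtonian viscosity, the model of \cite{DJS} gives the following equation for the amount of shear $K$:
\be\label{model}
\delta K_{\tau\tau}=\left[K+\mu_1K^3+\nu_1K_\tau^3\right]_{\zeta\zeta},\qquad \delta,\mu_1,\nu_1>0 .
\en
Fix any end states $g_1>g_2\ge0$. Put $\Delta=g_1-g_2$, and define the wave speed $c>0$ by $\delta c^2=1+\mu_1(g_1^2+g_1g_2+g_2^2)$. With
\[
K=g_2+\Delta k,\qquad \tau=\tau_0t,\qquad \zeta=c\tau_0x,\qquad \tau_0^3=\nu_1\Delta^2/(\delta c^2),
\]
eq.~\eqref{model} becomes the following system for the strain $k$ and the velocity $v$:
\be\label{sys}
k_t=v_x,\qquad v_t=S_x,\qquad S=\sigma(k)+v_x^3 .
\en
Here
\[
\sigma(k)=k-Q(k),\qquad Q(k)=\alpha k(1-k)(1+\beta k),
\]
\[
\alpha=\frac{\mu_1\Delta(g_1+2g_2)}{\delta c^2}\in(0,1),\qquad \beta=\frac{\Delta}{g_1+2g_2}\in(0,1].
\]
The modulus $a=\sigma'$ satisfies $a\ge1/(\delta c^2)$ on $\mathbb R$. The Mach number of the wave relative to the state ahead is $(1-\alpha)^{-1/2}$, which can be arbitrarily large. The relative stored energy
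\[
W(u,y)=\int_0^u[\sigma(y+\theta)-\sigma(y)]\,d\theta
\]
satisfies $W\gtrsim u^2+u^4$ for $0\le y\le1$. Constants implied by $\lesssim$ may always depend on $\alpha$ and $\beta$. We write $\|\cdot\|_q$ for the $L^q$ norm, and $I$ for an arbitrary interval of unit length.

\section{Kinks}

The kink is $k=G(x-t)$, $v=-G(x-t)$, where $R=-G'$ satisfies $R^3=Q(G)$. We place its front at the origin. Thus $G=0$ for $\xi\ge0$, $G=1$ for $\xi\le\xi_1=-\int_0^1Q^{-1/3}$, and
\[
\int_0^{G(\xi)}Q(y)^{-1/3}dy=-\xi\qquad(\xi_1<\xi<0).
\]
The hypergeometric solution of \cite{DJS} corresponds to $g_2=0$, that is, to $\beta=1$.

We consider initial data such that
\be\label{data}
k_0-G,\ v_0+G\in H^1(\mathbb R),\qquad v_0'\in L^4(\mathbb R).
\en
By a \emph{solution} we mean a pair that satisfies \eqref{sys} almost everywhere and, for every $T$,
\[
k-G(x),\ v+G(x)\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\qquad v_x\in L^\infty(0,T;L^4).
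\]
Then $v_x^3\in L^2(0,T;H^1)$, so $v_x\in L^6(0,T;L^\infty)$. The \emph{front} of a solution is
\[
\Gamma(t)=\inf\{x_0:\ k(x,t)=v(x,t)=0\ \text{for all }x\ge x_0\}.
\]

\medskip\noindent{\bf Theorem 1:} \emph{All data \eqref{data}, of any size, generate a unique global solution. If $\Gamma(0)<\infty$, then $\Gamma(t)<\infty$ for all $t$.}

\medskip\noindent{\bf Theorem 2:} \emph{Let $g_1>g_2\ge0$ and $M>0$ be arbitrary. There is $\epsilon_0>0$ with the following property. Suppose that the data \eqref{data} satisfy}
\[
\|k_0'\|_2+\|v_0'\|_4\le M,\qquad \epsilon:=\|k_0-G\|_2+\|v_0+G\|_2\le\epsilon_0 .
\]
\emph{Then there is a $C^1$ shift $X$, with $X(0)=0$, such that the perturbations}
\be\label{pert}
u=k-G(x-t-X(t)),\qquad p=v+G(x-t-X(t))
\en
\emph{satisfy}
\be\label{L2}
\sup_{t\ge0}\left(\|u\|_2^2+\|p\|_2^2\right)+\int_0^\infty\left(\dot X^2+\|p_x\|_4^4\right)dt\lesssim\epsilon^2 .
\en
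\emph{Moreover, $\|u\|_\infty+\|p\|_\infty+|\dot X|$ is $O(\epsilon^{1/18})$ uniformly in time, and it tends to zero as $t\to\infty$.}

\medskip\noindent{\bf Theorem 3:} \emph{Suppose in addition that $\Gamma(0)<\infty$, and let $c_*=\frac12(1+\sqrt{1-\alpha})<1$. For $\epsilon_0$ small enough, independently of $\Gamma(0)$,}
\[
\Gamma(t)\le\max\{\Gamma(0)+c_*t,\ t+X(t)\}+O(\epsilon^{1/3})
\]
\emph{uniformly in time, and}
\[
\lim_{t\to\infty}\,[\Gamma(t)-t-X(t)]=0 .
\]

\medskip\noindent{\bf Remark 1:} The perturbation need not have zero mass, or even be integrable, and its derivatives need not be small. Theorem 3 says that the kink overtakes any small precursor of bounded extent, and leaves no tail ahead of itself in the limit.

\section{The initial-value problem}

Existence theories for related equations are given in \cite{FN,Tvedt}. We argue directly, because we need a degenerate viscosity on the whole line. In this section constants may depend on $T$ and on the data.

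We replace the solid by a chain with mesh $h<1$. Let $\nabla f_j=(f_{j+1}-f_j)/h$, let $G_j=G(jh)$, and let $\sum$ stand for $h\sum_j$. We solve
\[
\dot k_j=r_j:=\nabla v_j,\qquad \dot v_j=\nabla S_{j-1},\qquad S_j=\sigma(k_j)+r_j^3,
\]
with sampled initial data. This is an ordinary differential equation for $(k-G,v+G)$ in $\ell^2\times\ell^2$. Summation by parts gives four estimates that are uniform in $h$.

\emph{(a)} The energy $\mathcal E=\sum[\frac12(v+G)^2+W(k-G,G)]$ satisfies
\[
\dot{\mathcal E}+\sum r^4=-\sum\nabla G\,[S-\sigma(G)]+\sum(v+G)_j\nabla\sigma(G)_{j-1}.
\]
As $G'$ is bounded and compactly supported, $\dot{\mathcal E}+\frac12\sum r^4\lesssim1+\mathcal E$. The motion is therefore global, and $\mathcal E$ and $\int_0^T\sum r^4dt$ are bounded.

\emph{(b)} Let $\Lambda=1+\max_{|k|\le2}|\sigma(k)|$, and set
\[
\mathcal T(S)=(|S|-\Lambda)_+\sgn S,\qquad \Psi(r,k)=\int_0^r\mathcal T(\sigma(k)+\theta^3)\,d\theta .
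\]
Both $\mathcal T(S)$ and $\Psi$ vanish when $|r|\le1$ and $|k|\le2$. Hence
\[
|\Psi|+|r\Psi_k|+|\mathcal T(S)|^{4/3}\lesssim r^4+(k-G)^4 .
\]
Also $-\Psi\lesssim(k-G)^4$, since $\Psi\ge0$ for $|k|\le2$ and $-\Psi\lesssim1+k^4$ always. Now
\[
\frac d{dt}\sum\Psi+\sum|\nabla\mathcal T(S)|^2\le\sum r\Psi_k .
\]
By (a) and the inequality $\|f\|_\infty\lesssim\|f\|_{4/3}+\|\nabla f\|_2$, we conclude that $\int_0^T\|S\|_\infty dt$ is bounded. Since $\sigma(k)$ has the sign of $k$, we have $\frac d{dt}|k_j|\le|S_j|^{1/3}$. So $\|k\|_\infty$ and $\int_0^T\|r\|_\infty dt$ are bounded.

\emph{(c)} Let $\tilde a_j$ be the mean of $a$ between $k_j$ and $k_{j+1}$. Then
\[
\frac d{dt}\sum\left[r^2+\tilde a(\nabla k)^2\right]=-2\sum\nabla r\,\nabla(r^3)+\sum\dot{\tilde a}\,(\nabla k)^2\lesssim\|r\|_\infty\sum\tilde a(\nabla k)^2 .
\]
Hence $\|r\|_2$ and $\|\nabla k\|_2$ are bounded.

\emph{(d)} Finally, the identity
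\[
\frac d{dt}\sum\left[\tfrac14r^4+(\sigma(k)-\sigma(G))r\right]+\sum(\nabla S)^2=\sum\left[\nabla\sigma(G)\nabla S+a(k)r^2\right]
\]
bounds $\|r\|_4$ and $\int_0^T\|\nabla S\|_2^2dt$.

Along a subsequence, the piecewise linear interpolants of $k$ and $v$ converge locally uniformly. The interpolants of $r^3$ converge weakly in $L^2(0,T;H^1)$ to some $\Theta$. For a test function $\varphi$, integration by parts gives $\iint\varphi r^4\to-\iint v(\varphi\Theta)_x=\iint\varphi v_x\Theta$. Minty's monotonicity argument then yields $\Theta=v_x^3$, so the limit is a solution.

If $(\tilde k,\tilde v)$ is a second solution, then
\[
\frac d{dt}\int\left[\tfrac12(v-\tilde v)^2+W(k-\tilde k,\tilde k)\right]dx
\le\int\tilde v_x\left[\sigma(k)-\sigma(\tilde k)-a(\tilde k)(k-\tilde k)\right]dx .
\]
The right-hand side is $O(\|\tilde v_x\|_\infty\int W)$, and Gronwall's lemma gives uniqueness. The statement about $\Gamma$ in Theorem 1 is proved in section~\ref{front}.

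\section{A weighted inequality in the layer}

Inside the layer we use $y=G\in(0,1)$ as a coordinate, and primes denote $d/dy$. Given weights $A(y)$ and $C(y)$, put $B=A-aC$ and
\begin{align*}
F(u,p)&=\int_0^1\left[\tfrac12A'u^2+\tfrac12C'p^2+aC'up-Bup'-3Qp'(Cp)'\right]dy,\\
Y(u,p)&=\int_0^1(Cp-Au)\,dy,\\
\mathcal N(u,p)&=\int_0^1\left[|C'|(u^2+p^2)+QCp'^2\right]dy .
\end{align*}
We shall see that $F+\dot XY$ is the quadratic part of the rate of change of a weighted energy. Throughout this section $u$ and $p$ are bounded and $\int Qp'^2<\infty$.

\subsection{Singular weights}

Set $\rho=y^{1/3}$, $a_1=a(1)=1+\alpha(1+\beta)$ and $\gamma=1+\alpha(1-\rho^2)$. We take
\be\label{weights}
A_*=a_1/\rho,\qquad C_*=\gamma/\rho,
\en
and mark all the associated quantities with a star. Note that $B_*(1)=0$.

\medskip\noindent{\bf Lemma 1:} \emph{There is $\lambda_*>0$ such that $\lambda_*Y_*^2-F_*\gtrsim\mathcal N_*$ whenever $u$ and $p$ vanish near $y=0$.}

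\medskip\noindent\emph{Proof.} Eliminate $u$ in favour of $u+p$, and integrate the term $Bpp'$ by parts. This gives
\begin{multline*}
-F=\int_0^1\Big\{-\tfrac12A'(u+p)^2+(u+p)\left[Bp'+(A'-aC')p\right]\\
+3Qp'(Cp)'-\tfrac12(Ca'+C'Q')p^2\Big\}dy .
\end{multline*}
Now write
\[
p=\rho z,\qquad u+p=\rho w,\qquad D=\rho\,\frac{d}{d\rho},\qquad q=(1-y)(1+\beta y),
\]
so that $Q=\alpha yq$. In the rest of the proof, integrals are over $0<\rho<1$ with respect to $d\rho$. We repeatedly use $\int Df=-\int f$, which holds when $f(1)=0$. We obtain
\[
-\frac{F_*}\alpha=\int\left[\frac{a_1}{2\alpha}w^2+w(bDz+\mu z)+q\gamma(Dz)^2-Vz^2\right],
\]
\[
Y_*=3\int\rho^2[(\gamma+a_1)z-a_1w],
\]
where
\[
b=1+\beta+(yq)'-(1-\rho^2)a,\qquad \mu=2\rho^2a,
\]
\[
V=-3\alpha\rho^2q-\tfrac43\alpha\rho^2Dq-\tfrac16\gamma(D^2q+Dq).
\]
Let $\bar z=9\int\rho^8z$ and $n=3+\beta-\alpha$. Since $1/\alpha\ge2-\alpha$, we have $a_1/\alpha\ge n$. Therefore $-F_*/\alpha+\bar zY_*\ge\mathcal K$, where
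\[
\mathcal K=\int\left[\tfrac n2w^2+wZ+q\gamma(Dz)^2-Vz^2+3\rho^2(\gamma+a_1)\bar zz\right],
\]
\[
Z=bDz+\mu z-3a_1\rho^2\bar z .
\]
We claim that
\be\label{claim}
\mathcal K\gtrsim\int\left[w^2+z^2+(1-\rho)(Dz)^2\right].
\en
The right-hand side is comparable with $\mathcal N_*$ and controls $\bar z^2$. So \eqref{claim} and Young's inequality for $\bar zY_*$ prove the lemma.

The form $\mathcal K$ is affine in $\alpha$ and in $\beta$ separately, because $a=1-\alpha(yq)'$. \emph{It is therefore enough to prove \eqref{claim} at the four corners of the square $[0,1]^2$.}

Complete the square in $w$, and integrate by parts using $b(1)=0$. With $\tilde z=z-\bar z$, the result is
\[
\mathcal K=\frac n2\int\Big(w+\frac Zn\Big)^2+\int\left[J(Dz)^2-H\tilde z^2+(L-2H)\bar z\tilde z\right]+d\,\bar z^2,
\]
where
\begin{align*}
J&=q\gamma-\frac{b^2}{2n}, &
L&=3\rho^2(\gamma+a_1)+\frac{3a_1}n\left[\rho^2\mu-(1+D)(\rho^2b)\right],\\
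H&=V+\frac{\mu^2-(1+D)(b\mu)}{2n}, &
d&=\int(L-H)-\frac{9a_1^2}{10n}.
\end{align*}
We shall use the inequality
\be\label{poin}
\int\rho^8\tilde z^2\le\frac1{22}\int\rho^6(1-\rho^2)(Dz)^2 .
\en
In the variable $\omega=\rho^2$, it expresses the spectral gap of the Jacobi operator $-\omega^{-7/2}\partial_\omega\,\omega^{9/2}(1-\omega)\partial_\omega$, whose eigenvalues are $j(j+\frac92)$, $j=0,1,\dots$

At each corner put $\theta=\rho^{1+\beta}$. We shall find $H_0>0$ such that $H\le H_0\rho^8$. We then define polynomials $P$ and $\phi$ by
\[
(1-\theta)P=J-\frac{H_0}{22}\rho^6(1-\rho^2),\qquad
(1+D)[(1-\theta)\phi]=L-2H-9\rho^8\!\int(L-2H).
\]
Since $\int\rho^8\tilde z=0$, inequality \eqref{poin} gives
\[
\mathcal K\ge\frac n2\int\Big(w+\frac Zn\Big)^2+\int(1-\theta)\left[P(Dz)^2-\phi\,\bar zDz\right]+d\,\bar z^2 .
\]
Suppose that
\be\label{test}
P\ge P_0>0,\qquad \int(1-\theta)\phi^2<4P_0d .
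\en
Then, by the Cauchy--Schwarz inequality, $\mathcal K$ controls $\int(w+Z/n)^2$, $\int(1-\rho)(Dz)^2$ and $\bar z^2$. By \eqref{poin} it controls $\int\rho^8z^2$. The identity $\int(1-2\rho)z^2=-2\int(1-\rho)zDz$ then shows that it controls $\int z^2$. Finally it controls $\int Z^2$, because $b(1)=0$, and \eqref{claim} follows.

It remains to verify $H\le H_0\rho^8$ and \eqref{test} at each corner.

\medskip\noindent\emph{The corner $(\alpha,\beta)=(1,1)$.} Here $\theta=\rho^2$, $b=3-6\theta^3+3\theta^4$, $\mu=6\theta^4$, and
\begin{align*}
H&=-3\theta+14\theta^3-23\theta^4+90\theta^7-45\theta^8,\\
L&=-12\theta-3\theta^2+162\theta^4-81\theta^5,\qquad d=\tfrac{37}{10}-\tfrac{81}{11}+\tfrac{23}9+\tfrac{45}{17}>1.5 .
\end{align*}
We can take $H_0=33$, because
\[
33\theta^4-H=\theta(1-\theta)\left[3+3\theta-11\theta^2+45\theta^3(1+\theta+\theta^2-\theta^3)\right]
\]
and $3\theta+45\theta^3\ge11\theta^2$. Then
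\begin{align*}
P&=\tfrac12(1-\theta-\theta^2+4\theta^3)+\tfrac32\theta^4(1-\theta)(1+2\theta-\theta^2),\\
\phi&=-2\theta-\tfrac{13}5\theta^2-\tfrac{33}5\theta^3+\tfrac{2631}{187}\theta^4+\tfrac{114}{17}(\theta^5+\theta^6)-\tfrac{90}{17}\theta^7 .
\end{align*}
The cubic $1-\theta-\theta^2+4\theta^3$ exceeds $0.69$ on $[0,1]$, so we can take $P_0=\frac13$. The function $\phi/\theta^4$ is increasing and $\phi(1)<11$, so $\phi\le11\theta^4$. The inequalities $1+3\theta^3\ge\frac{13}5\theta$ and $1+11\theta^3\ge\frac{33}5\theta^2$ give $\phi\ge-4\theta$. Hence
\[
\int(1-\theta)\phi^2\le\tfrac{32}{35}+\tfrac{242}{323}<2<4P_0d .
\]

\noindent\emph{The corner $(0,1)$.} Here $\theta=\rho^2$, $b=2+\theta-3\theta^3$, $\mu=2\theta$, and
\[
H=-\tfrac32\theta-\tfrac34\theta^2+7\theta^3+\tfrac{27}4\theta^4,\qquad L=\tfrac32\theta-\tfrac94\theta^2+\tfrac{81}4\theta^4,\qquad d=\tfrac{39}{40}.
\]
We can take $H_0=22$, because $\frac32+\frac{61}4\theta^3\ge7\theta^2$. Then
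\[
P=\tfrac12-\tfrac18\theta^2+\tfrac18\theta^3(9\theta-5)+\tfrac98\theta^5,\qquad \phi=\tfrac32\theta+\tfrac{27}{20}\theta^2-\tfrac{13}{20}\theta^3 .
\]
As $\theta^3(9\theta-5)>-0.1$, we can take $P_0=\frac13$. Since $0\le\phi\le3\theta$, the integral in \eqref{test} is at most $\frac{18}{35}<1.3=4P_0d$.

\medskip\noindent\emph{The corner $(1,0)$.} Here $\theta=\rho$, $b=2-4\rho^3+2\rho^5$, $\mu=4\rho^5$, and
\begin{align*}
H&=-3\rho^2+4\rho^3-7\rho^5+36\rho^8-18\rho^{10},\\
L&=-6\rho^2-3\rho^4+72\rho^5-36\rho^7,\qquad d=\tfrac{314}{165}>1.9 .
\end{align*}
We can take $H_0=22$, because $3+3\rho^3\ge4\rho$ and $4\rho^3+18\rho^8\ge14\rho^6$. Then
\begin{align*}
P&=1+(\rho+2\rho^3+\rho^5-4\rho^6)+(2\rho^4+\rho^8+\rho^9-4\rho^7),\\
\phi&=-2\rho^3-\tfrac{13}5\rho^4+\tfrac{176}{15}(\rho^5+\rho^6)+\tfrac{217}{30}\rho^7-\tfrac{36}{11}(\rho^8+\rho^9).
\end{align*}
Both brackets in $P$ are non-negative, the second by the arithmetic--geometric mean inequality. So we can take $P_0=1$. The function $\phi/\rho^5$ is increasing and $\phi(1)<20$, and clearly $\phi\ge-5\rho^3$. The integral in \eqref{test} is thus at most $\frac{25}{56}+\frac{400}{132}<4<4P_0d$.

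\medskip\noindent\emph{The corner $(0,0)$.} Here $\theta=\rho$, $b=1+\rho^2-2\rho^3$, $\mu=2\rho^2$, and
\[
H=4\rho^5-\rho^2(1-\rho)^2,\qquad L=3\rho^2-3\rho^4+12\rho^5,\qquad d=\tfrac{22}{15}.
\]
We can take $H_0=22$. Indeed $22\rho^6-4\rho^3$ is at least $-\frac2{11}$ and is positive for $\rho\ge0.57$, while $(1-\rho)^2>\frac2{11}$ for $\rho\le0.57$. Then
\begin{align*}
P&=\tfrac56+\tfrac56\rho+\tfrac12\rho^2+\tfrac16\rho^3+\tfrac23\rho^5-\rho^6-\rho^7\ \ge\ \tfrac56=P_0,\\
\phi&=\tfrac53\rho^2+\tfrac23\rho^3+\tfrac7{15}\rho^4+\tfrac{17}{15}(\rho^5+\rho^6+\rho^7).
\end{align*}
Since $0\le\phi\le7\rho^2$, the integral in \eqref{test} is at most $\frac{49}{30}<4P_0d$. \hfill$\square$

\subsection{Bounded weights}

A general perturbation does not vanish at the front, so the weights \eqref{weights} must be cut off. Outside the layer there is no linear dissipation, and we also need $B(0)=0$.

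\medskip\noindent{\bf Lemma 2:} \emph{There are positive weights $A,C\in C^1[0,1]$, with $B(0)=B(1)=0$, and constants $\lambda,\kappa>0$, such that}
\be\label{lin}
F\le\lambda Y^2-\kappa\int_0^1(u^2+p^2+Qp'^2)\,dy .
\en

\noindent\emph{Proof.} Let $\eta$ be small. Take $C=C_*$ on $[\eta,1]$, and continue $C$ along its tangent on $[0,\eta]$. Let $\vartheta$ equal $0$ for $y\le\eta$ and $\pi/2$ for $y\ge\sqrt\eta$, and let it be affine in $\log y$ in between. Put
\[
\chi=\sin\vartheta,\qquad\chi_0=\cos\vartheta,\qquad B=\chi^2B_* .
\]
Then $A=\chi_0^2aC+\chi^2A_*>0$. Below, $o(1)$ refers to $\eta\to0$, and constants are independent of $\eta$.

Let $F_0$ be the form with the weights $(aC,C)$. Expanding the derivatives gives the localization identity
\[
F(u,p)=F_*(\chi u,\chi p)+F_0(\chi_0u,\chi_0p)+\int_0^1\left[3QC\vartheta'^2p^2+\chi\chi'B_*u(u+p)\right]dy .
\]
Since $|y\vartheta'|\le\pi/|\log\eta|$, the last integral is $o(1)\mathcal N$. By the Cauchy--Schwarz inequality,
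\[
|Y(u,p)-Y_*(\chi u,\chi p)|^2\lesssim\mathcal N\int_0^{\sqrt\eta}\frac{C^2}{|C'|}\,dy=o(1)\mathcal N .
\]
Lemma 1 applies to the term $F_*$.

For $F_0$, put $\ell=-C'/C$ and $\varpi=3Qp'$. The integrand of $-F_0(u,p)$ is
\[
\frac{C\ell}2\left[(p+au-\varpi)^2+\Big(a-a^2-\frac{a'}\ell\Big)u^2+2au\varpi+\Big(\frac2{3Q\ell}-1\Big)\varpi^2\right].
\]
On $[0,\sqrt\eta]$ we have $a=1-\alpha+o(1)$, $a'/\ell=o(1)$ and $3Q\ell\le\alpha+o(1)$. At the limiting values, the last three terms in the bracket form a positive definite form in $(u,\varpi)$, with determinant $1-\alpha$. Making $3Q\ell$ smaller only increases that form. Hence $-F_0\gtrsim\mathcal N$ for functions supported in $[0,\sqrt\eta]$.

Finally, $\mathcal N(u,p)\le\mathcal N(\chi u,\chi p)+\mathcal N(\chi_0u,\chi_0p)$. Adding the estimates gives $2\lambda_*Y^2-F\gtrsim\mathcal N$ for small $\eta$, and we fix such an $\eta$. \hfill$\square$

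\section{Stability}

\subsection{The energy estimate}

We evaluate $G$ and $R$ at $x-t-X(t)$, and the weights of Lemma 2 at $y=G$. With $u,p$ as in \eqref{pert}, we define the shift by
\[
\dot X=-\lambda Y=-\lambda\int R\,(Cp-Au)\,dx,\qquad X(0)=0 .
\]
The functions $RA$ and $RC$ belong to $W^{1,1}(\mathbb R)$, and $k,v$ are bounded and continuous on finite time intervals. So the right-hand side is continuous in $t$ and Lipschitz in $X$, and $X$ exists globally. The perturbations satisfy
\be\label{pe}
u_t=p_x-\dot XR,\qquad p_t=s_x+\dot XR,\qquad s=S-G=\Sigma+\Pi,
\en
where $\Sigma=\sigma(G+u)-\sigma(G)$ and $\Pi=(R+p_x)^3-R^3$. Put
\[
E=\int\left\{C\left[\tfrac12p^2+W(u,G)\right]+\tfrac12Bu^2\right\}dx,\qquad m=\|u\|_\infty+\|p\|_\infty .
\]
For small $m$, the energy $E$ is comparable with $\|u\|_2^2+\|p\|_2^2$, because $A,C>0$. Also $|\dot X|\lesssim m$.

\medskip\noindent{\bf Lemma 3:} \emph{There is $m_0\in(0,1]$ such that $-\dot E\gtrsim\dot X^2+\|p_x\|_4^4$ at almost every time at which $m\le m_0$.}

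\medskip\noindent\emph{Proof.} From \eqref{pe} and one integration by parts,
\begin{align*}
\dot E={}&\int R\left[C'(\tfrac12p^2+W)+C(\Sigma-au)+\tfrac12B'u^2+C'ps\right]dx+\int(Bu-C\Pi)p_x\,dx\\
&+\dot XY+\dot X\int R\left[C'(\tfrac12p^2+W)+\tfrac12B'u^2\right]dx .
\end{align*}
Outside the layer only $-\int Cp_x^4dx$ remains. Inside it, $R\,dx=dy$, $p_x=-Rp'$ and $\Pi=-Q(3p'-3p'^2+p'^3)$. Define
\[
\mathcal M=\int_0^1(u^2+p^2)\,dy,\qquad \mathcal D=\int_0^1Q(p'^2+p'^4)\,dy,\qquad F_1=F+3\int_0^1QCp'^2dy .
\]
Then $\mathcal D$ dominates $\int p_x^4dx$ over the layer, and $\dot X^2\lesssim\mathcal M$. The layer contributes to $\dot E$ the amount
\be\label{layer}
F_1(u,p)-\int_0^1QCp'^2(3-3p'+p'^2)\,dy-\lambda Y^2+O\big(m(\mathcal M+\mathcal D)\big).
\en
It suffices to bound this by a negative multiple of $\mathcal M+\mathcal D$. We use $|B|\lesssim Q$, $\mathcal M\le m^2$ and $3-3p'+p'^2\ge\frac16(1+p'^2)$.

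Suppose first that $\mathcal D\ge m$. Then $\mathcal M\le m\mathcal D$ and $|F_1|\lesssim\mathcal M+\sqrt{\mathcal M\mathcal D}\lesssim\sqrt m\,\mathcal D$. The viscous term dominates, and we are done.

Suppose now that $\mathcal D<m$. Fix $\delta_0\in(0,1)$ with $6\delta_0\max C\le\kappa$, and let $\Omega=\{y:|p'|>\delta_0\}$. Since $Q\gtrsim y(1-y)$, we have $|\Omega|^2\lesssim\int_\Omega Q\lesssim m$. Split $p=p_1+p_2$, where $p_2(y)=\int_{1/2}^yp'\mathbf 1_\Omega$. The Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int_0^1p_2^2\,dy\le\mathcal D\int_\Omega\frac{\min(y,1-y)}{Q}\,dy\lesssim\sqrt m\,\mathcal D .
\]
In addition, $\int Q(|u|+|p|)|p_2'|\le m\mathcal D/\delta_0$. Consequently, replacing $p$ by $p_1$ changes $F_1$, $Y^2$ and $\mathcal M$ by only $O(m^{1/4}(\mathcal M+\mathcal D))$.

Off $\Omega$ we have $3-3p'+p'^2\ge3-3\delta_0$. So \eqref{layer} is at most
\[
(F-\lambda Y^2)(u,p_1)+\frac\kappa2\int_0^1Qp_1'^2-\frac16\int_\Omega QC(p'^2+p'^4)+O\big(m^{1/4}(\mathcal M+\mathcal D)\big).
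\]
Apply \eqref{lin} to $(u,p_1)$, and note that $p'^4\le p'^2$ off $\Omega$. The required bound follows for small $m$. \hfill$\square$

\subsection{Uniform bounds}

From now on constants may depend on $M$, but not on time. By interpolation, $m(0)\lesssim\epsilon^{1/2}$. The function $m$ is continuous. Consider any interval $[0,T]$ on which $m\le m_0$; all time integrals below are restricted to it. On this interval $|k|\le2$, and Lemma 3 gives \eqref{L2}. We now show that $m$ is in fact much smaller than $m_0$.

\emph{The stress.} Let $r=v_x$ and $\varphi=e^{-|x-x_0|}$. For a large constant $N_0$, the quantity
\[
N=N_0+\int\varphi\left[\tfrac14r^4+\sigma(k)r\right]dx
\]
is comparable with $1+\int\varphi r^4$. We have
\[
\dot N+\int\varphi S_x^2=-\int\varphi_xSS_x+\int\varphi\,a(k)r^2 .
\]
This use of the chain rule is justified by difference quotients in time, since $r^4$ is convex, $r^3\in L^2H^1$ and $v_t\in L^2L^2$.

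On each unit interval, $\int_IS^2$ is bounded by an arbitrarily small multiple of $\int_IS_x^2$ plus a multiple of $(\int_I|S|)^2$. Moreover $(\int_I|S|)^2\lesssim1+\|r\|_4^2\int_Ir^4$. Therefore
\[
\dot N+\frac14\int\varphi S_x^2\lesssim(1+\|r\|_4^2)N .
\]
By \eqref{L2}, both $N$ and $\|r\|_4^2$ have bounded integrals over unit time intervals, and $N(0)\lesssim1$. The uniform Gronwall lemma gives
\be\label{unif}
\int_Iv_x^4\,dx+\int_t^{t+1}\!\!\int_IS_x^2\,dx\,dt'\lesssim1\qquad\text{for all $t$ and $I$.}
\en

\emph{The velocity.} A bounded function $f$ for which $\int_If_x^4$ is uniformly bounded is H\"older continuous with exponent $3/4$. So $|f|\ge\frac12|f(x)|$ on an interval of length $\gtrsim|f(x)|^{4/3}$ to the right of $x$, and
\be\label{hol}
|f(x)|^{10/3}\lesssim\int_x^\infty f^2 .
\en
In particular, $\|p\|_\infty\lesssim\epsilon^{3/5}$.

\emph{The strain.} At fixed $x$, eq.~\eqref{pe} reads
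\[
u_t=(R^3-\Sigma+s)^{1/3}-R-\dot XR .
\]
The cube root is H\"older continuous with exponent $1/3$, and its slope is bounded below on bounded sets. Also, $\Sigma/u$ lies between two positive constants. So, for some $\kappa_1>0$,
\be\label{relax}
\partial_t|u|+\kappa_1|u|\lesssim|s|^{1/3}+|\dot X| .
\en
Let $\mathcal S(t)=\sup_I\int_t^{t+1}\!\int_I|s|$. Since $|s|\lesssim|u|+|p_x|+|p_x|^3$, estimate \eqref{L2} gives $\mathcal S\lesssim\epsilon^{1/2}$. Compare $s(x,t')$ with its mean over an interval of length $l\le1$, and use \eqref{unif} with $s_x=S_x+R$. This bounds $\int_t^{t+1}|s(x,t')|dt'$ by a multiple of $\mathcal S/l+l^{1/2}$. Optimizing in $l$ gives
\be\label{trace}
\sup_x\int_t^{t+1}|s(x,t')|^{1/3}dt'\lesssim\mathcal S(t)^{1/9}.
\en
Integrating \eqref{relax} now yields $\|u\|_\infty\lesssim\epsilon^{1/18}$.

For small $\epsilon_0$ we thus have $m<m_0/2$ on $[0,T]$. By continuity, $m\le m_0$ for all time, and all these estimates are global.

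\subsection{Convergence}

The Gagliardo--Nirenberg inequality $\|p\|_\infty^{10}\lesssim\|p\|_2^6\|p_x\|_4^4$ and \eqref{L2} show that $\|p\|_\infty^{10}$ is integrable in time. By \eqref{pe} and \eqref{unif}, $p$ is uniformly continuous in $(x,t)$. Hence $\|p\|_\infty\to0$.

Let $\langle\cdot\rangle$ denote the integral over $[t,t+1]$. As $t\to\infty$, estimate \eqref{L2} and eq.~\eqref{pe} give
\[
\langle\dot X^2\rangle\to0,\qquad\langle\|\Pi\|_{4/3}\rangle\to0,\qquad\sup_{t\le t'\le t+1}\|u(t')-u(t)\|_4\to0 .
\]
Moreover, $\langle s\rangle_x=p(t+1)-p(t)-\langle\dot XR\rangle$ tends to zero uniformly. Since $\langle s\rangle$ is bounded in $L^2+L^{4/3}$, it also tends to zero uniformly. Hence $\sup_I\int_I|\langle\Sigma\rangle|\to0$.

The bounds on $\Sigma/u$ give $|u(t)|\lesssim|\langle\Sigma\rangle|+\langle|u-u(t)|\rangle$. It follows that $\sup_I\int_I|u|\to0$, and then that $\mathcal S\to0$. By \eqref{relax} and \eqref{trace}, $\|u\|_\infty\to0$. Since $|\dot X|\lesssim m$, Theorem 2 is proved.

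\section{The front}\label{front}

We locate the front by the local energy method \cite{ADS} and an iteration of De Giorgi--Stampacchia type. Let $e=\frac12v^2+W(k,0)$, so that $e_t=(vS)_x-v_x^4$.

\medskip\noindent{\bf Lemma 4:} \emph{Suppose that $|v|$ and $\int_Iv_x^4$ are uniformly bounded for $t_0\le t\le t_1$. Let $x=\xi(t)$ be a Lipschitz curve with $\xi(t_0)\ge\Gamma(t_0)$. Suppose that, for some $\kappa_2>0$,}
\[
|v\,\sigma(k)|\le(\dot\xi-\kappa_2)\,e\qquad\text{\emph{for }}x\ge\xi(t).
\]
\emph{Then}
\[
\Gamma(t)\le\xi(t)+O(\mathcal I^{1/6})\quad\text{\emph{on }}[t_0,t_1],\qquad
\mathcal I=\int_{t_0}^{t_1}\!\!\int_{x>\xi(t)}v_x^4\,dx\,dt .
\]
\emph{The constant depends only on $\kappa_2$ and on the assumed bounds.}

\medskip\noindent\emph{Proof.} For $z\ge0$ and $h>0$, let $\varphi=\min\{1,(x-\xi(t)-z)_+/h\}$. Young's inequality gives
\[
\frac d{dt}\int\varphi e+\int\varphi v_x^4\le\int\varphi_x\left(|v||v_x|^3-\tfrac12\kappa_2v^2\right)\lesssim\int\varphi_x|v|^{2/3}v_x^4 ,
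\]
and $\int\varphi e=0$ at $t=t_0$. Define
\[
\Phi(z)=\sup_t\int_{x>\xi+z}e\,dx+\iint_{x>\xi+z}v_x^4\,dx\,dt .
\]
Because $v$ is bounded, $\Phi(h)\lesssim\mathcal I/h$. If $\mathcal I=0$ we are done. Otherwise put $z_0=\mathcal I^{1/6}$, so that $\Phi(z_0)\lesssim\mathcal I^{5/6}$.

By \eqref{hol}, $|v|^{2/3}\lesssim\Phi(z)^{1/5}$ for $x>\xi+z$. Hence, for some constant $c_0$,
\[
\Phi(z+h)\le c_0\,h^{-1}\Phi(z)^{6/5}.
\]
Let $l=64c_0\Phi(z_0)^{1/5}$ and $z_j=z_0+l(1-2^{-j})$. Induction gives $\Phi(z_j)\le32^{-j}\Phi(z_0)$. So $\Phi(z_0+l)=0$, and $z_0+l\lesssim\mathcal I^{1/6}$. \hfill$\square$

\medskip
For any solution, $k$ is bounded on $[0,T]$, so $|v\sigma(k)|\lesssim e$ there. Lemma 4 then applies to a sufficiently fast straight line issuing from $\Gamma(0)$. This completes the proof of Theorem 1.

We turn to Theorem 3. For $x\ge t+X(t)$ we have $k=u$ and $v=p$. In that region,
\[
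|v\sigma(k)|\le\left(\sqrt{1-\alpha}+O(m)\right)e .
\]
For small $\epsilon_0$ we also have $1+\dot X\ge\frac12(1+c_*)$. Given $t_0\ge0$, the curve
\[
\xi(t)=\max\{\Gamma(t_0)+c_*(t-t_0),\ t+X(t)\}
\]
has speed at least $c_*$. By \eqref{unif}, it satisfies the hypotheses of Lemma 4 on every interval $[t_0,t_1]$, with uniform constants. Thus, for $t\ge t_0$,
\[
\Gamma(t)-\xi(t)\lesssim\left(\int_{t_0}^\infty\|p_x\|_4^4\,dt'\right)^{1/6}.
\]
Taking $t_0=0$ and using \eqref{L2} gives the first assertion.

For each fixed $t_0$, we have $\xi(t)=t+X(t)$ for all large $t$. Letting $t\to\infty$ and then $t_0\to\infty$ gives $\limsup[\Gamma-t-X]\le0$.

Conversely, for any $l>0$ we have $k(t+X(t)-l,t)\to G(-l)>0$ by Theorem 2. Hence $\liminf[\Gamma-t-X]\ge0$, and Theorem 3 is proved.

\medskip\noindent{\bf Remark 2:} Since $\dot X\in L^2(0,\infty)$, we have $X(t)=o(\sqrt t)$. In the original variables, the perturbed front is therefore at $\zeta=c\tau+o(\sqrt\tau)$.

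\section{Concluding remarks}

The compact kinks of eq.~\eqref{model} are robust motions of the solid. For all positive material constants and all end states $g_1>g_2\ge0$, the kink attracts nearby motions up to a shift, and its sharp front persists. The factor $y^{-1/3}$ in the weights \eqref{weights} is the inverse of the slope of the profile near the front. It lets one family of weights serve for every Mach number.

The threshold $\epsilon_0$ depends on the kink, and we have not treated perturbations of large energy. We do not claim that $X(t)$ has a limit, or that the rear edge of the layer stays sharp, since waves may be radiated backwards. Collisions between large kinks, on which \cite{DJS} speculates, lie outside the present results.

\end{document}
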